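# The cost of a Bernoulli factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bernoulli factory uses $N$ tosses of a coin of unknown bias $p$ to produce one toss of an $f(p)$-coin. We determine the smallest possible value of $\mathbb E_pN^s$ for every $f$, every interior $p$ and every $s>0$, up to constants that do not depend on $f$. We also describe all cost profiles $p\mapsto\mathbb E_pN^s$ that a single factory can achieve. One factory is optimal at all $p$ simultaneously up to replacing $N$ by $N\log\log N$, and this loss is unavoidable. The cost formulas also hold for dice. As a consequence, we characterize the functions on $[0,1]$ that can be simulated with a finite $s$-th moment, answering a question of Holtz, Nazarov and Peres.

## 1. Introduction

Let $\xi_1,\xi_2,\dots$ be independent rolls of a die with faces $0,e_1,\dots,e_d\in\mathbb R^d$ and unknown mean $p$. For $d=1$ this is a $p$-coin. Let $D$ be a convex set with nonempty interior whose closure lies in the open simplex $\{p_i>0,\ \sum p_i<1\}$.

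A *factory* for $f:D\to[0,1]$ is a stopping time $N\ge1$ with an output $Y\in\{0,1\}$ determined at time $N$, such that $\mathbb P_p(N<\infty)=1$ and $\mathbb P_p(Y=1)=f(p)$ for all $p\in D$. Auxiliary randomness is allowed and is included in the filtration $(\mathcal F_n)$.

### Previous results

- Keane and O'Brien [KO] decided which functions have a factory.
- Nacu and Peres [NP] showed that exponential tails correspond to analyticity. For finite moments they found necessary smoothness conditions and asked about converses. They expected finite expectation to be achievable for all $C^2$ functions (remark after their Proposition 10).
- Holtz, Nazarov and Peres [HNP] showed, for non-integer $\alpha$, that $f:[0,1]\to(0,1)$ is in $C^\alpha$ exactly when some factory has $\mathbb P_p(N>n)=O(\Delta_n(p)^\alpha)$. Here $\Delta_n(p)=\max\{\sqrt{p(1-p)/n},1/n\}$. They asked which $f$ can be simulated with a finite moment of given order, and suspected a Besov condition with boundary corrections.
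- Taylor [Ta] recently showed, for dice on the closed simplex, that the uniform tail $\sup_p\mathbb P_p(N>n)=O(n^{-a})$ is attainable exactly when polynomials of degree $k$ approximate $f$ within $O(k^{-2a})$.

These theorems concern a power rate prescribed over the whole domain, with constants that depend on $f$. They do not decide finiteness of moments at the critical exponent, and they do not say what a given $f$ costs at a given $p$. To my knowledge, matching bounds on $\mathbb E_pN$ were known only for special families, such as linear functions in the worst case (Huber [H]) and certain power series as $p\to0$ (Mendo [M]).

### New results

Fix an integer $r\ge1$. When an $s$-th moment is considered, we take $r>2s$. Constants in $\lesssim$ and $\asymp$ depend on the exponents, on the parameter $\Lambda$ below, and on $D$ through its dimension, inradius and distance to the boundary of the simplex. **In Sections 1–6 they never depend on $f$, on $p$ or on the factory.**

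Put $B(p,t)=\{q\in D:|q-p|\le t\}$ and
$$\operatorname{osc}(g;p,t)=\min_{\deg P<r}\ \sup_{B(p,t)}|g-P|,$$
$$\kappa(g;p,t)=\sup_{x\in B(p,t),\ y\in D}\big(g(x)-2g(y)e^{|x-y|^2/t^2}\big)_+,$$
$$\Theta_f(p,t)=\max\{\operatorname{osc}(f;p,t),\ \kappa(f;p,t),\ \kappa(1-f;p,t)\}.$$
The first term measures roughness. The other two measure how fast $f$ falls towards $0$ or rises towards $1$. They vanish for small $t$ if $f$ is uniformly continuous and bounded away from $0$ and $1$. Clearly $\Theta_f\le1$ and $\Theta_f(q,u)\le\Theta_f(p,u+|p-q|)$.

We record the running time through its truncated moments
$$V_N(p,t)=\mathbb E_p\min(1,t\sqrt N)^r\ \ge\ \mathbb P_p(N>t^{-2}).$$

**Definition.** Let $\Lambda\ge2$. A bounded function $\Omega:D\times(0,\infty)\to[0,\infty)$, nondecreasing in $t$, is *$\Lambda$-admissible* if for all $p,q,t$, with $w=|p-q|/t$,
$$\Omega(p,t)>\Lambda\,\Omega(q,t)\quad\Longrightarrow\quad w>1\ \text{ and }\ \Omega(p,t/2)\le(1-e^{-\Lambda w^2})\,\Omega(p,t).\tag{A}$$
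It is a *majorant for $f$* if also $\Omega\ge\Theta_f$ and $\Omega(p,0+)=0$ for every $p$.

Condition (A) says that a drop in space forces a drop in scale.

**Theorem 1 (all running times).** Let $f:D\to[0,1]$.

(a) There are $\Lambda_0=\Lambda_0(r)$ and $L=L(D,r)\ge1$ such that, for every factory for $f$, the function $\Lambda_0V_N(p,Lt)$ is a $\Lambda_0$-admissible majorant for $f$.

(b) If $\Omega$ is a $\Lambda$-admissible majorant for $f$ and $0<\beta<r$, then $f$ has a factory with
$$V_N(p,t)\lesssim t^\beta+\sup_{\lambda\ge1}\lambda^{-\beta}\Omega(p,\lambda t)\qquad\text{for all }p\in D,\ t>0.$$

Write
$$I_s[\Omega](p)=1+\int_0^\infty\Omega(p,t)\,t^{-2s-1}\,dt.$$
By Fubini's theorem, $I_s[V_N](p)\asymp\mathbb E_pN^s$. By monotonicity, the supremum in (b) is at most $\beta\int_1^\infty\lambda^{-\beta-1}\Omega(p,\lambda t)\,d\lambda$. Hence
$$I_s\Big[\sup_{\lambda\ge1}\lambda^{-\beta}\Omega(\cdot,\lambda\,\cdot)\Big]\lesssim I_s[\Omega]\qquad(\beta>2s).\tag{1}$$
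So, up to constants, the achievable bounds on $p\mapsto\mathbb E_pN^s$ are exactly the functions $I_s[\Omega]$ with $\Omega$ a $\Lambda_0$-admissible majorant for $f$.

In the next two theorems, $D$ is compact and $f:D\to(0,1)$ is continuous. Infima are over all factories for $f$.

**Theorem 2 (the optimal cost).** For every $p\in D$,
$$\inf_N\mathbb E_pN^s\ \asymp\ 1+\int_0^\infty\Theta_f(p,t)\,\frac{dt}{t^{2s+1}}.$$
If $2s>d$, then also $\inf_N\int_D\mathbb E_pN^s\,dp\asymp\int_DI_s[\Theta_f](p)\,dp$.

Finiteness of the last integral is the local-oscillation form of the Besov condition $f\in B^{2s}_{1,1}$ [Tr]. Thus the suspicion in [HNP] is correct for moments averaged over $p$. When all $p$ must be handled at once, an iterated logarithm appears.

**Theorem 3 (one factory for all $p$).**

(a) For each $s_0>0$, $f$ has a factory $N_*$ such that for every factory $N$ for $f$, every $p\in D$ and every $0<s\le s_0$,
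$$\mathbb E_pN_*^s\lesssim\mathbb E_p\big(N\log\log(16N)\big)^s.$$

(b) Let $D=[\frac14,\frac34]$. For no $s>0$ can $\log\log$ in (a) be replaced by a positive nondecreasing function that is $o(\log\log)$.

(c) For each $s>0$ there is a continuous $f:[\frac14,\frac34]\to[\frac12,\frac34]$ with $\sup_p\inf_N\mathbb E_pN^s<\infty$, such that every factory for $f$ has $\mathbb E_pN^s=\infty$ for some $p$.

The next theorem answers the question of [HNP], including its boundary effects.

**Theorem 4 (finite moments on $[0,1]$).** Let $f:[0,1]\to(0,1)$ be continuous and $s>0$. Put $\omega(t)=\max_{x\in\{0,1\}}\sup_{|q-x|\le t}|f(q)-f(x)|$. Then $f$ has a factory with $\mathbb E_pN^s<\infty$ for all $p\in[0,1]$ if and only if both of the following hold:

1. On each compact interval $D\subset(0,1)$, $f$ has an admissible majorant $\Omega$ with $I_s[\Omega]$ finite everywhere.
2. If $s<1$, then $\int_0^1\omega(t)t^{-s-1}dt<\infty$. If $s\ge1$, then $\omega(t)=O(t)$.

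By Theorem 3(c), condition 1 cannot be weakened to finiteness of $I_s[\Theta_f]$. We do not treat moment bounds that are uniform up to the endpoints. Section 8 adds a short, independent proof of the conjecture in [HNP] on integer $\alpha$.

**Example 1: $C^2$ does not give finite expectation.** Let $x=p-\frac12$. Put $f=\frac12+x^2/\log(1/x)$ for $x>0$ and $f=\frac12$ otherwise. Then $f\in C^2$, but $\operatorname{osc}(f;\frac12,t)\gtrsim t^2/\log(1/t)$ for small $t$ by (3) below. So every factory has $\mathbb E_{1/2}N=\infty$, contrary to the expectation in [NP].

**Example 2: the linear factory.** Let $f(p)=2p$ on $[\frac14,\frac12-\varepsilon]$, with $\varepsilon\le\frac18$. Put $\delta=\frac12-p$. Then, with absolute constants,
$$\inf_N\mathbb E_pN\asymp\delta^{-1}\log(2\delta/\varepsilon).$$
Indeed, only $\kappa=\kappa(1-f;p,t)$ contributes. It is at most $2(\delta+t)$, and it vanishes for $t\le\delta/(4\sqrt{\log(2\delta/\varepsilon)})$. Conversely, $\kappa\ge t$ for $12\delta\le t\le\frac14$, and $\kappa\ge\delta$ when $4\varepsilon e^{\delta^2/t^2}\le\delta$.

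**Methods and credit.** The lower bound rests on a Harnack inequality valid for every stopping time, together with likelihood differentiation in the spirit of Wolfowitz [W]. The construction uses a geometric mixture as in [KO], randomized telescoping as in [RG, KKLS, Ta], and repeated correction of the residual as in [HNP]. The iterated logarithm is akin to the one Farrell [F] found for sequential tests.

## 2. Tools

**Lemma 5.**

- A product of a $\Lambda_1$-admissible and a $\Lambda_2$-admissible function is $\Lambda_1\Lambda_2$-admissible.
- Bounded nonnegative nondecreasing functions of $t$ alone are admissible.
- If $\Omega$ is $\Lambda$-admissible, so is $\Omega(\pi(p),\lambda t)$ whenever $\pi$ is $\lambda$-Lipschitz.
- A bounded supremum of $\Lambda$-admissible functions is $2\Lambda$-admissible.

*Proof.* Only the last claim needs comment. Let $\Omega=\sup\Omega_i$ and $\Omega(p,t)>2\Lambda\Omega(q,t)$. Some $\Omega_i$ satisfies the hypothesis of (A), so $w>1$. Any $\Omega_i$ that does not satisfy it has $\Omega_i(p,t/2)\le\Omega(p,t)/2$. Finally, $\frac12\le1-e^{-2\Lambda w^2}$. ∎

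For $x\in D$ and $t\le1$, convexity shows that $B(x,t)$ contains a ball of radius $\gtrsim t$. By equivalence of norms on polynomials of degree $<r$,
$$\sum_{|\nu|<r}t^{|\nu|}|\partial^\nu P(x)|\lesssim\sup_{B(x,t)}|P|.\tag{2}$$
Similarly, if $d=1$ and $g$ is constant on $[x-t,x]\subset D$, then
$$\operatorname{osc}(g;x,t)\gtrsim\sup_{B(x,t)}|g-g(x)|.\tag{3}$$

**Lemma 6.** Let $p\in D$ and $|h|=1$. Let $\tau$ be a bounded stopping time and $W$ a bounded $\mathcal F_\tau$-measurable variable. Norms are taken under $\mathbb P_p$.

(a) $\mathbb E_p|\sum_{n\le\tau}(\xi_n-p)|^r\lesssim\mathbb E_p\tau^{r/2}$.

(b) $|\partial_h^r\mathbb E_pW|\lesssim\min\{\|W\|_\infty\mathbb E_p\tau^{r/2},\ \|W\|_2(\mathbb E_p\tau^r)^{1/2}\}$.

(c) Let $R$ be a polynomial of degree $<r$, and let $\widehat R$ be its unique symmetric unbiased estimator from $n=K/T^2$ rolls, where $K\ge r$ and $T\le1$. Then $\|\widehat R-R(p)\|_{4r}\lesssim K^{-1/2}\sup_{B(p,T)}|R|$.

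*Proof.* Let $\zeta_n=\zeta(\xi_n)$ be bounded and centred. Let $S_i(n)$ be the $i$-th elementary symmetric polynomial in $\zeta_1,\dots,\zeta_n$. It is a martingale with increments $S_{i-1}(n-1)\zeta_n$. Put $S_i^*=\max_{n\le\tau}|S_i(n)|$. For $b\ge1$, the Burkholder–Davis–Gundy inequality gives $\|S_i^*\|_b\lesssim\|S_{i-1}^*\sqrt\tau\|_b$. By Hölder's inequality and induction,
$$\|S_i^*\|_b\lesssim\|\sqrt\tau\|_{ib}^{\,i}.$$
The case $i=1$ gives (a).

The face probabilities are affine in $p$. So $\mathbb E_{p+yh}W=\mathbb E_p[W\prod_{n\le\tau}(1+y\zeta_n)]$, where $\zeta$ is the score in direction $h$. Thus $\partial_h^r\mathbb E_pW=r!\,\mathbb E_p[WS_r(\tau)]$, which gives (b).

The estimator of $y\mapsto(h\cdot(y-p))^i$ is $S_i(n)/\binom ni$, with $\zeta_n=h\cdot(\xi_n-p)$. Its $L^{4r}$ norm is $O(n^{-i/2})$. Powers of finitely many linear forms span the homogeneous polynomials of degree $i$. Expanding $R$ at $p$ and using (2) gives (c). ∎

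## 3. Proof of Theorem 1(a)

Use the natural parameter $\theta\in\mathbb R^d$, so that a face $\xi$ has probability $e^{\theta\cdot\xi-\psi(\theta)}$. Then $\nabla\psi=p$ and $0\le\nabla^2\psi\le I$. If $W\ge0$ is $\mathcal F_n$-measurable, Cauchy–Schwarz gives
$$(\mathbb E_{\theta'}W)^2\le e^{n|\theta-\theta'|^2}\,\mathbb E_\theta W\cdot\mathbb E_{2\theta'-\theta}W.\tag{4}$$
Define $V(\theta,t)=\mathbb E_\theta\min(1,t\sqrt N)^r$ for all $\theta\in\mathbb R^d$, allowing $N=\infty$ outside $D$. The integrand is $\mathcal F_{\lfloor t^{-2}\rfloor}$-measurable. Also $V(\theta,t)\le V(\theta,\lambda t)\le\lambda^rV(\theta,t)$ for $\lambda\ge1$.

**Lemma 7 (Harnack inequality).** If $|\theta-\theta'|\le t$, then $V(\theta',t)\le HV(\theta,t)$, where $H=2^re$.

*Proof.* Fix $\theta$, and let $Q(t)=\sup_{|\theta'-\theta|\le t}V(\theta',t)/V(\theta,t)$. For such $\theta'$, (4) gives
$$V(\theta',t)^2\le eV(\theta,t)V(2\theta'-\theta,2t)\le HQ(2t)V(\theta,t)^2.$$
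So $Q(t)^2\le HQ(2t)$. Since $Q(t)=1$ for $t\ge1$, induction gives $Q\le H$. ∎

**Admissibility.** Lemma 7 covers $w\le1$. Suppose that $|\theta-\theta'|=wt$ with $w>1$, and that
$$V(\theta,t/2)>(1-e^{-\Lambda_0w^2})V(\theta,t).$$
Put $U(\theta)=\mathbb E_\theta[(t\sqrt N)^r;\ t\sqrt N\le1]$. Then
$$U(\theta)\le2\big(V(\theta,t)-V(\theta,t/2)\big)\le2e^{-\Lambda_0w^2}V(\theta,t).$$
By Lemma 7, $U(2\theta'-\theta)\le V(2\theta'-\theta,2wt)\le H(2w)^rV(\theta,t)$. If $\Lambda_0(r)$ is large, (4) therefore gives $Hw^rU(\theta')\le\frac12V(\theta,t)$. On the other hand,
$$V(\theta,t)\le HV(\theta',wt)\le HV(\theta',t)+Hw^rU(\theta').$$
Hence $V(\theta,t)\le2HV(\theta',t)$. Taking $\Lambda_0\ge4H$ proves (A) in the variable $\theta$. So $V_N(p,Lt)$ is $\Lambda_0$-admissible once $L$ exceeds the Lipschitz constant of $p\mapsto\theta(p)$ on $D$. It tends to $0$ with $t$ because $N<\infty$ almost surely.

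**Majorization.** Fix $p$ and $t$. Put $u=Lt$ and $M=\sup_{q\in B(p,t)}V_N(q,u)\le HV_N(p,u)$. We show that $\Theta_f(p,t)\le4M$. We may assume $u<1$.

Let $\tau=\min(N,\lfloor u^{-2}\rfloor)$, $\mathcal E=\{N\le u^{-2},\,Y=1\}$ and $g(q)=\mathbb P_q(\mathcal E)$. On $B(p,t)$ we have $0\le f-g\le M$, and $|\partial_h^rg|\lesssim u^{-r}M$ by Lemma 6(b). For large $L$, Taylor's formula gives
$$\operatorname{osc}(f;p,t)\le M+CL^{-r}M\le2M.$$

Next let $x\in B(p,t)$ satisfy $f(x)>4M$. Then $g(x)\ge\frac34f(x)\ge V_N(x,u)$. For $S=\sum_{n\le\tau}(\xi_n-x)$, Lemma 6(a) gives
$$\mathbb E_x\big[|S|\,\big|\,\mathcal E\big]\le\big(\mathbb E_x|S|^r/g(x)\big)^{1/r}\lesssim1/u.$$
Let $y\in D$ and $h=\theta(y)-\theta(x)$. The likelihood ratio of $\mathbb P_y$ to $\mathbb P_x$ on $\mathcal F_\tau$ is at least $\exp(h\cdot S-|h|^2/2u^2)$. By Jensen's inequality, for large $L$,
$$f(y)\ge g(y)\ge g(x)e^{-C|h|/u-|h|^2/2u^2}\ge\tfrac12f(x)e^{-|x-y|^2/t^2}.$$
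Thus $\kappa(f;p,t)\le4M$. The same argument applies to $1-f$. ∎

## 4. Proof of Theorem 1(b)

The factory picks a random accuracy $2^{-k}$ and rolls until it has located $p$ well enough for that accuracy. It then outputs a crude guess, adjusted by a small signed correction.

### 4.1 Normalization

Let $K$ be a large integer, to be fixed at the end. Put $\gamma=1/(1+\beta)$ and $\eta=K^{-r/\gamma}\le\frac14$. Until the end of the proof, implied constants do not depend on $K$.

Replace $\Omega$ by
$$\eta^{-1}\max\Big\{\min(1,t)^\beta,\ \sup_{\lambda\ge1}\lambda^{-\beta}\Omega(p,\lambda t)\Big\},$$
and $\Lambda$ by $2\Lambda$. The new $\Omega$ is admissible, has $\Omega(p,0+)=0$, and satisfies
$$\Omega(p,\lambda t)\le\lambda^\beta\Omega(p,t)\quad(\lambda\ge1),\qquad\max\{\Theta_f(p,t),\min(1,t)^\beta\}\le\eta\,\Omega(p,t).\tag{5}$$
In particular it is continuous in $t$. It suffices to build a factory with $V_N\lesssim K^{r/2}\Omega$.

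For $k\ge0$ let $\varepsilon_k=2^{-k}$, and let $\rho_k(p)\in(0,1)$ be the largest $t$ with $\Omega(p,t)=\varepsilon_k$. Put $v=\min(f,1-f)$. By the definition of $\kappa$, each $g\in\{f,1-f,v\}$ satisfies
$$g(x)\le\eta\,\Omega(z,t)+2g(y)e^{|x-y|^2/t^2}\qquad(x\in B(z,t),\ y\in D).\tag{6}$$
We will also use the geometric-series bound
$$\sum_k\varepsilon_k\min\{(y/\varepsilon_k)^a,(y/\varepsilon_k)^b\}\lesssim y\qquad(y>0,\ 0\le b<1<a).\tag{7}$$

### 4.2 Locating $p$

For $j\ge0$ let $t_j=2^{-j}$ and $n_j=K4^j$. Let $\hat p_j\in D$ minimize, up to an error $1/n_j$, the distance to the mean of the first $n_j$ rolls. Hoeffding's inequality gives $\mathbb P_p(|\hat p_j-p|\ge wt_j)\lesssim e^{-cKw^2}$. Define
$$J_k=\min\{j:\Omega(\hat p_j,t_j)\le\varepsilon_k/\Lambda^2\},\qquad X_k=\hat p_{J_k},\qquad T_k=t_{J_k},\qquad\tau_k=2n_{J_k}.$$
Then $J_{k-1}\le J_k$ and $T_k\le\rho_k(X_k)$. Fix $m$ with $2^m\ge\Lambda^4$.

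**Lemma 8.** If $K$ is large, then for all $k$ and $p$:

(a) $\mathbb E_q\tau_k^r\lesssim(K/u^2)^r$ for all $q\in B(p,u)$, where $u=\rho_{k+m}(p)$.

(b) $\mathbb P_p\big(|X_k-p|>w\rho_k(X_k)\big)\lesssim e^{-cKw^2}$ for all $w\ge1$.

*Proof.* (a) If $t_j\le u$ and $|\hat p_j-q|\le u$, two uses of (A) give $\Omega(\hat p_j,t_j)\le\Lambda^2\Omega(p,u)\le\varepsilon_k/\Lambda^2$. So $\mathbb P_q(J_k>j)\lesssim e^{-cKu^2/t_j^2}$ whenever $t_j\le u$, and (a) follows.

(b) Put $\varepsilon=\varepsilon_k/\Lambda^2$ and $a_j=\Omega(p,t_j)/\varepsilon$. Let $j_0\ge1$ be the first index with $a_j\le\Lambda$. Split the event according to the value $j$ of $J_k$. In every case the event forces $|\hat p_j-p|>wt_j$.

Suppose $j\ge j_0$. If $|X_k-p|\le t_{j_0}$, then $\Omega(X_k,t_{j_0})\le\Lambda^2\varepsilon=\varepsilon_k$. Then $\rho_k(X_k)\ge t_{j_0}$, and the event fails. These indices therefore contribute at most
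$$C\sum_{i\ge0}e^{-cK\max(w^2,4^i)}\lesssim e^{-cKw^2/2}.$$

Suppose $j<j_0$. Let $b_jt_j$ be the distance from $p$ to $\{x:\Omega(x,t_j)\le\varepsilon\}$, ignoring indices for which this set is empty. Index $j$ contributes at most $Ce^{-cK\max(w,b_j)^2}$. So it suffices to show that $\sum_{j<j_0}e^{-(\Lambda+1)b_j^2}\lesssim1$.

By (A) and (5),
$$b_j\ge1,\qquad a_{j+1}\le(1-e^{-\Lambda b_j^2})a_j,\qquad a_j\le\Lambda b_j^\beta.$$
Consequently
$$e^{-(\Lambda+1)b_j^2}\lesssim\frac{e^{-\Lambda b_j^2}}{a_j}\le\frac{a_j-a_{j+1}}{a_j^2}\le\frac1{a_{j+1}}-\frac1{a_j}.$$
The sum telescopes to at most $1/a_{j_0}\le2^\beta$. ∎

For $k\ge1$, define under $\mathbb P_p$
$$w_k=\max\Big\{1,\ \frac{|X_k-p|}{\rho_k(X_k)},\ \frac{|X_{k-1}-p|}{\rho_{k-1}(X_{k-1})}\Big\}.$$
For large $K$, Lemma 8(b) gives
$$\mathbb E_p[e^{5w_k^2};\ w_k>1]\lesssim e^{-cK}.\tag{8}$$

**Lemma 9.** Put $z_k=\Omega(p,t)/\varepsilon_k$. Then
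$$\mathbb E_p\min(1,t\sqrt{\tau_k})^r\lesssim K^{r/2}\min(1,z_k)^{r/\beta}.$$
If $W$ is a function of the first $\tau_k$ rolls and $\|W\|_{L^2(\mathbb P_q)}\le\delta$ for all $q\in B(p,t)$, then
$$\operatorname{osc}(q\mapsto\mathbb E_qW;\,p,t)\lesssim\delta K^{r/2}\min(1,z_k)^{r/\beta}.$$

*Proof.* Let $u=\rho_{k+m}(p)$. If $t>u$, then $z_k\ge2^{-m}$ and both bounds are trivial. If $t\le u$, then (5) gives $t/u\lesssim z_k^{1/\beta}$, and the first bound follows from Lemma 8(a).

For the second, apply Lemmas 6(b) and 8(a) and Taylor's formula to $W1_{\{\tau_k\le n\}}$. Its mean has oscillation $\lesssim\delta K^{r/2}(t/u)^r$. As $n\to\infty$, these means converge to $\mathbb E_qW$ uniformly on $B(p,t)$. ∎

### 4.3 The algorithm

For $k\ge1$ define $\Phi_k:[0,1]\to[0,1]$ by
$$\varepsilon_k\Phi_k(y)=\min(y,\varepsilon_k)-\min(y,\varepsilon_{k+1})\quad(y\le\tfrac12),\qquad\Phi_k(1-y)=1-\Phi_k(y).$$
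It vanishes on $[0,\varepsilon_k/2]$, equals $\frac12$ on $[\varepsilon_k,1-\varepsilon_k]$, and is $\varepsilon_k^{-1}$-Lipschitz. Also $\sum_{k\ge1}\varepsilon_k\Phi_k(y)=y$.

> Choose $k\ge1$ with probability $\varepsilon_k$. Roll $\tau_k$ times. Output $1$ with probability $\Phi_k(f(X_k))+Z_k/\varepsilon_k$.

Here $Z_k$ will be a function of the first $\tau_k$ rolls with $|Z_k|\le\varepsilon_k/2$, vanishing when $v(X_k)<\varepsilon_k$. The output probability then lies in $[0,1]$. By Lemma 9 and (7), $V_N\lesssim K^{r/2}\Omega$.

It remains to choose the $Z_k$ so that
$$\sum_k\mathbb E_pZ_k=f(p)-F(p),\qquad\text{where }F(p)=\sum_k\varepsilon_k\mathbb E_p\Phi_k(f(X_k)).$$
Let $\|g\|_*$ be the least $M$ such that $|g|\le Mv$ and $\operatorname{osc}(g;p,t)\le M\Omega(p,t)$ for all $p,t$.

### 4.4 The crude guess is nearly right

**Lemma 10.** $\|f-F\|_*\lesssim K^{-r/2}$.

*Proof.* We first show that for $q\in B(p,t)$,
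$$|\Phi_k(f(q))-\Phi_k(f(p))|\lesssim\delta:=(\eta z_k)^\gamma=K^{-r}z_k^\gamma.\tag{9}$$
Assume $\delta<1$ and put $u=t/\delta$. By (5), $\eta\Omega(p,u)\le\delta\varepsilon_k$, and hence $u<1$.

If the left side of (9) is nonzero, then $f$ or $1-f$ is below $\varepsilon_k$ at $p$ or at $q$. By symmetry, assume it is $f$. Then (6) gives $f\lesssim\varepsilon_k$ on $B(p,u)$. A best polynomial approximation $P$ on $B(p,u)$ has $|f-P|\le\delta\varepsilon_k$ and $|P|\lesssim\varepsilon_k$ there. By (2), $|P(q)-P(p)|\lesssim\delta\varepsilon_k$. This proves (9).

Let $U_k=\Phi_k(f(X_k))-\Phi_k(f(p))$. On $\{w_k=1\}$, applying (9) on $B(X_k,\rho_k(X_k))$ gives $|U_k|\lesssim K^{-r}$. With (8), this yields $\|e^{2w_k^2}U_k\|_2\lesssim K^{-r}$.

Moreover, $U_k\ne0$ implies $v(p)e^{w_k^2}\ge\varepsilon_k/8$. This is clear if $v(p)\ge\varepsilon_k/2$. If, say, $f(p)<\varepsilon_k/2$, then $f(X_k)>\varepsilon_k/2$ and (6) applies. Therefore
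$$\|U_k\|_{L^2(\mathbb P_p)}\lesssim K^{-r}\min(1,v(p)/\varepsilon_k)^2.\tag{10}$$
By (7), $|f-F|\le\sum\varepsilon_k\|U_k\|_2\lesssim K^{-r}v$.

By (9) and (10), the variable $\Phi_k(f(X_k))-\Phi_k(f(p))$ has $L^2(\mathbb P_q)$ norm $\lesssim K^{-r}(1+z_k^\gamma)$ for every $q\in B(p,t)$. Lemma 9 and (7) give $\operatorname{osc}(F;p,t)\lesssim K^{-r/2}\Omega(p,t)$. Finally, $\operatorname{osc}(f;p,t)\le\eta\Omega(p,t)$. ∎

### 4.5 Correcting the error

**Lemma 11.** There is $C_*$, independent of $K$, with the following property for large $K$. If $\|g\|_*\le1$, there are functions $Z_k$ of the first $\tau_k$ rolls such that
$$|Z_k|\le C_*\varepsilon_k,\qquad Z_k=0\text{ when }v(X_k)<\varepsilon_k,\qquad\Big\|g-\sum_k\mathbb E_\bullet Z_k\Big\|_*\le\tfrac12.$$

*Proof.* Let $P_{k,x}=0$ if $v(x)\le20\varepsilon_k$. Otherwise let $P_{k,x}$ be a best approximation of degree $<r$ to $g$ on $B(x,\rho_k(x))$. In both cases $|g-P_{k,x}|\lesssim\varepsilon_k$ on that ball; in the first case this follows from $|g|\le v$ and (6). Note that $P_{0,x}=0$.

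For $\lambda\ge1$, a best approximation $P$ on $B(x,\lambda\rho_k(x))$ has error at most $\lambda^\beta\varepsilon_k$. Applying (2) to $P-P_{k,x}$ on the smaller ball gives
$$|g(y)-P_{k,x}(y)|\lesssim\varepsilon_k\big(1+|y-x|/\rho_k(x)\big)^{2r}\qquad(y\in D).\tag{11}$$

Put $R_k=P_{k,X_k}-P_{k-1,X_{k-1}}$. This polynomial is known after $\tau_k/2$ rolls. Since $T_k\le\rho_l(X_l)$ for $l=k-1,k$, (11) gives
$$\sup_{B(p,T_k)}|R_k|\le(C_*-1)\varepsilon_kw_k^{2r}$$
for a suitable $C_*$.

Let $\widehat R_k$ be the unbiased estimator of $R_k$ from the remaining $K/T_k^2$ rolls. Conditionally on the first half, Lemma 6(c) gives
$$\|\widehat R_k-R_k(p)\|_{4r}\lesssim K^{-1/2}\varepsilon_kw_k^{2r}.\tag{12}$$
By telescoping and (11), $\sum_k\mathbb E_p\widehat R_k=g(p)$. Define
$$Z_k=\widehat R_k\,1\{|\widehat R_k|\le C_*\varepsilon_k,\ v(X_k)\ge\varepsilon_k\},\qquad W_k=\widehat R_k-Z_k.$$
We must bound $\|\sum\mathbb E_\bullet W_k\|_*$.

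Suppose $w_k=1$. If $v(X_k)<\varepsilon_k$, then (6) gives $v(p)\le6.25\,\varepsilon_k$ and then $v(X_{k-1})\le19\varepsilon_{k-1}$. So $R_k=0$ in that case. Hence $W_k\ne0$ forces $|\widehat R_k-R_k(p)|>\varepsilon_k$, and
$$|W_k|\le C_*\varepsilon_k\big(|\widehat R_k-R_k(p)|/\varepsilon_k\big)^{2r}.$$
Using (12) on $\{w_k=1\}$, and (12) with (8) on $\{w_k>1\}$, we obtain $\|e^{2w_k^2}W_k\|_2\lesssim K^{-r}\varepsilon_k$.

Also, $W_k\ne0$ requires $v(X_l)>20\varepsilon_l$ for some $l\in\{k-1,k\}$. By (6), this implies $v(p)e^{w_k^2}\ge\varepsilon_k$. Thus for every $p$,
$$\|W_k\|_{L^2(\mathbb P_p)}\lesssim K^{-r}\varepsilon_k\min(1,v(p)/\varepsilon_k)^2.$$
Now Lemma 9 and (7) give $\|\sum\mathbb E_\bullet W_k\|_*\lesssim K^{-r/2}$, which is at most $\frac12$ for large $K$. ∎

Fix $K$ so large that also $\|f-F\|_*\le1/(4C_*)$. Apply Lemma 11, after scaling, to $f-F$, then to the residual, and so on. The variables $X_k$ and $\tau_k$ do not depend on $g$, so the corrections at level $k$ can be added. Their sum $Z_k$ has $|Z_k|\le\varepsilon_k/2$, vanishes when $v(X_k)<\varepsilon_k$, and satisfies $\sum\mathbb E_pZ_k=f(p)-F(p)$. This proves Theorem 1(b). ∎

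## 5. Proofs of Theorems 2 and 3(a)

The lower bounds in Theorem 2 follow from Theorem 1(a). By Theorem 1(b) and (1), each upper bound only requires a suitable majorant. Write $\Theta=\Theta_f$.

**One point $p_0$.** For $u>0$ put
$$\chi_u(p,t)=\frac{z}{z+u},\qquad z=z(p)=t+|p-p_0|.$$
This function is $3$-admissible. Indeed, if $\chi_u(p,t)>3\chi_u(q,t)$, then $z(p)>3z(q)$ and $t\le z(q)<u$. Hence $w>1$ and $z\le2wt$, and so
$$1-\frac{\chi_u(p,t/2)}{\chi_u(p,t)}\ge\frac t{2z}\cdot\frac u{z+u}\ge\frac1{4w(2w+1)}\ge e^{-3w^2}.$$
The function $\Theta^*(t)=\sup_p\Theta(p,t)$ tends to $0$ with $t$, since $f$ is uniformly continuous and bounded away from $0$ and $1$. Define
$$\Omega(p,t)=2^r\sup_{u>0}\ \min\{\Theta(p_0,u),\Theta^*(t)\}\,\chi_u(p,t)^r.$$
It is admissible by Lemma 5 and tends to $0$ with $t$. Taking $u=z$ shows that $\Omega\ge\Theta$. Finally, $\Omega(p_0,t)\le2^r\sup_{\lambda\ge1}\lambda^{-r}\Theta(p_0,\lambda t)$, and (1) finishes the proof.

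**The average.** Assume $\int_DI_s[\Theta]<\infty$ and put $a=s-d/2>0$. Let $\Omega$ be the supremum of $1_{\{t\ge1\}}$ and the functions
$$1_{\{t\ge u\}}\,\Theta(x,u)\Big(\frac{\min(t,2)}u\Big)^a\Big(1+\frac{|p-x|}t\Big)^{-r},\qquad x\in D,\ 0<u\le1.$$
These are uniformly admissible. A spatial drop by a factor greater than $2^r$ forces $t<|p-q|<2$, and halving such a $t$ multiplies the function by at most $2^{-a}$.

By monotonicity of $\Theta$,
$$\Theta(x,u)\lesssim\int_{2u}^{4u}\!\!\int_{B(x,u)}\Theta(y,u')\,dy\,\frac{du'}{u'^{\,d+1}}\lesssim u^{2a}\int_DI_s[\Theta].$$
So $\Omega$ is bounded and tends to $0$ with $t$. It is therefore a majorant for $f$. For $t<1$, the same inequality gives
$$\int_D\Omega(p,t)\,dp\lesssim\int_0^{4t}\!\!\int_D\Theta(y,u)\,(t/u)^{a+d}\,dy\,\frac{du}u.$$
Integrating against $t^{-2s-1}dt$ and using $a+d<2s$ proves Theorem 2. ∎

**All points at once.** Put $\ell(t)=\log\log(e^e+1/t)\ge1$. The functions $\sigma(t)=t\sqrt{\ell(t)}$ and $\mu(t)=1+e^{-\ell(t)}$ are increasing, and $\mu(t)-\mu(t/2)\gtrsim e^{-2\ell(t)}$ for $t\le2$. For $x\in D$ and $u\ge0$ let
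$$\Gamma_{x,u}(p,t)=\frac{\mu(t)\sigma(t)}{\sigma(t)+u+|p-x|}.\tag{13}$$
If $\Gamma_{x,u}(p,t)>2\Gamma_{x,u}(q,t)$, then $|p-q|>\sigma(t)$. So $t<2$ and $w^2>\ell(t)$. Halving $t$ then multiplies $\Gamma_{x,u}$ by at most $\mu(t/2)/\mu(t)\le1-ce^{-2w^2}$. Thus $\Gamma_{x,u}$ is admissible with an absolute constant.

Define $\Omega=2^r\sup_{x\in D,\,u>0}\Theta(x,u)\Gamma_{x,u}^r$. It is admissible, and taking $(x,u)=(p,t)$ shows that $\Omega\ge\Theta$. For any factory $N$, Theorem 1(a) gives $\Theta(x,u)\lesssim V_N(p,u+|p-x|)$. Therefore
$$\Omega(p,t)\lesssim V_N(p,\sigma(t)).$$
Some factory exists by the first construction in this section, so $\Omega(p,0+)=0$. Since $\ell$ is slowly varying at $0$,
$$\int_0^\infty\min(1,\sigma(t)\sqrt n)^r\,t^{-2s-1}\,dt\lesssim\big(n\log\log(16n)\big)^s.$$
Theorem 1(b), with $2s_0<\beta<r$, now gives Theorem 3(a). ∎

## 6. Proofs of Theorems 3(b) and 3(c)

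In this section $D=[\frac14,\frac34]$.

**Lemma 12.** There is $M_0$ with the following property. Let $M\ge M_0$ be an integer and suppose $\Theta_f(c,b)\ge h>0$. For every factory there are $m\in\{1,\dots,M\}$ and $t\in[b,2^{M+1}b]$ such that
$$t^{-2s}V_N(q,t)\gtrsim h\,(2^mb)^{-2s}(\log M)^s\qquad\text{for all }q\in B(c,2^{m+1}b).$$

*Proof.* Let $\Omega\asymp V_N$ be the majorant from Theorem 1(a). Then $\Omega(c,t)\ge h$ for $t\ge b$. If $\Omega(c,2^{M+1}b)\ge Mh$, take $m=M$ and $t=2^{M+1}b$, and use (A).

Otherwise there is $t=2^jb$, with $1\le j\le M/2$, such that $\Omega(c,t/2)\ge(1-M^{-1/2})\Omega(c,t)$. Let $i\ge1$ be the largest integer with $\Lambda_04^i<\frac12\log M$. By (A), $\Omega(q,t)\ge h/\Lambda_0$ whenever $|q-c|\le2^it$. Take $m=j+i-1$. ∎

**Proof of 3(b).** Let $c=\frac12$ and $b=2^{-M-3}$. Let $f$ equal $\frac13$ to the left of $c$, equal $\frac23$ to the right of $c+b$, and be linear in between. Both $\kappa$ terms vanish, and $\Theta_f(c,b)\gtrsim1$ by (3).

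By Lemma 12, for any factory $N_*$ there is $q=c+x$, with $x=2^mb$, such that
$$\mathbb E_qN_*^s\gtrsim x^{-2s}(\log M)^s.$$
However, $\Theta_f(q,t)=0$ for $t<x/2$. Theorem 2, with exponent $2s$, gives a factory with $\mathbb E_qN^{2s}\lesssim x^{-4s}\le n_0^s$, where $n_0=16^{M+3}$.

If $\tilde\ell$ is positive, nondecreasing and $o(\log\log)$, then
$$\mathbb E_q\tilde\ell(N)^{2s}\le\tilde\ell(n_0)^{2s}+O\big(n_0^{-s}\mathbb E_qN^{2s}\big)=o\big((\log M)^{2s}\big).$$
By Cauchy–Schwarz, $\mathbb E_q(N\tilde\ell(N))^s=o(x^{-2s}(\log M)^s)$ as $M\to\infty$. ∎

**Proof of 3(c).** We build a tree of closed intervals $I_\nu$, numbered $\nu=1,2,\dots$ generation by generation. Each has a centre $c_\nu$, a radius $\delta_\nu$ and a *budget* $R_\nu$. The root is $D$, with budget $1$.

At node $\nu$, let $M_\nu$ be the least integer $M\ge M_0$ with $(\log M)^s\ge1/R_\nu$. Choose $b_\nu>0$ so small that $b_\nu^{2s}\le5^{-\nu}\delta_\nu^{2s}$ and that $2^{M_\nu+2}b_\nu$ is below both $\delta_\nu$ and the parent's $b$.

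For $1\le m\le M_\nu$, the $m$-th child has centre $c_\nu+2^mb_\nu$, radius $2^{m-2}b_\nu$ and budget $R_\nu(1-4^{-ms})$. The children are disjoint, lie in $I_\nu$, and avoid $[c_\nu-b_\nu,c_\nu+b_\nu]$.

Let $\phi\ge0$ be smooth, supported in $[0,1]$, with maximum $1$. Put
$$f(p)=\tfrac12+\sum_\nu R_\nu b_\nu^{2s}\,\phi\big((p-c_\nu)/b_\nu\big)\in[\tfrac12,\tfrac34].$$
Both $\kappa$ terms vanish. The $\nu$-th summand contributes at most $CR_\nu b_\nu^{2s}(b_\nu+|p-c_\nu|)^{-2s}$ to $I_s[\Theta_f](p)$. If $p\notin I_\nu$, this is $O(5^{-\nu})$.

The intervals containing $p$ form a branch. A step from $\nu$ to its $m$-th child contributes $O(R_\nu4^{-ms})$, which is a constant times the drop in budget. A last node, if there is one, contributes $O(1)$. So $I_s[\Theta_f]$ is bounded, and Theorem 2 gives the first assertion.

Now fix a factory. By (3), $\Theta_f(c_\nu,b_\nu)\gtrsim R_\nu b_\nu^{2s}$. Start at the root and always move to the child $m$ supplied by Lemma 12. This defines indices $m_i$, scales $t_i$ and a limit point $p$ with
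$$t_i^{-2s}V_N(p,t_i)\gtrsim4^{-m_is}.$$
The intervals $[t_i,2t_i]$ do not overlap, so $\mathbb E_pN^s\gtrsim\sum_i4^{-m_is}$. If this sum converged, the budgets along the branch would be bounded away from $0$. Then the $m_i$ would be bounded, a contradiction. ∎

## 7. Proof of Theorem 4

**Necessity.** Condition 1 follows from Theorem 1(a). For condition 2, run the factory at biases $0$ and $q$ with the same auxiliary randomness. The two runs agree until the first head, so
$$|f(q)-f(0)|\le\mathbb E_0\min(1,qN).$$
For $s\ge1$ this is $O(q)$. For $s<1$, use $\int_0^\infty\min(1,tN)t^{-s-1}dt\asymp N^s$. The endpoint $1$ is symmetric.

**Sufficiency, step 1: patching.** Call a factory *good* on a set if its $s$-th moment is finite at every point of that set. We claim that if a continuous $g:(0,1)\to[\delta,1-\delta]$ has a good factory on every compact subinterval, then it has one on $(0,1)$.

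Take a locally finite cover of $(0,1)$ by compact intervals $A_i$. Choose compact intervals $D_i\subset(0,1)$ containing $A_i$ in their interiors, and let $\pi_i$ be the nearest-point map onto $D_i$. Theorem 1(a) gives $\Lambda_0$-admissible majorants $\Omega_i\le\Lambda_0$ on $D_i$ with $I_s[\Omega_i]$ finite. The constant $\Lambda_0$ does not depend on $i$.

Choose $u_i>0$ so that for $p\in A_i$ and $t<u_i$, the ball $B(p,t)$ lies in $D_i$ and both $\kappa$ terms of $g$, computed on $(0,1)$, vanish. With $\Gamma$ from (13), put
$$\Omega(p,t)=\sup_i\ \sup_{x\in A_i}\ \max\{\Omega_i(\pi_ip,t),1_{\{t\ge u_i\}}\}\,\Gamma_{x,0}(p,t)^r.$$
This function is admissible on $(0,1)$ and dominates $\Theta_g$. For fixed $p$, all but finitely many $A_i$ stay a fixed distance from $p$, and together they contribute $O(\min(1,\sigma(t))^r)$. Hence $I_s[\Omega](p)<\infty$, and in particular $\Omega(p,0+)=0$.

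One $p$-toss and two fair bits produce a coin of bias $\frac14+\frac p2$. This affine change of variable preserves majorants after rescaling $t$. So Theorem 1(b), applied on $(\frac14,\frac34)$, proves the claim.

**Step 2: the endpoints.** For a random integer $M\ge2$, independent of the tosses, put
$$a(p)=\mathbb E(1-p)^M,\qquad G(p)=1-a(p)-a(1-p).$$
Thus $G$ is the probability of seeing both faces in $M$ tosses. Given $\varepsilon>0$, we choose $M$ with $\mathbb EM^s<\infty$ and
$$\omega(p)a(p)\le\varepsilon G(p)\qquad(0<p<1).\tag{14}$$
If $M\ge m$, then considering exactly one head gives $G(p)\ge mp\,a(p)$. For $s\ge1$, a large constant $M$ therefore works.

For $s<1$, choose $p_0\le\frac14$ with $2\omega(p_0)\le\varepsilon$. By condition 2 there is $M\ge1/(\varepsilon p_0)$ with $\mathbb EM^s<\infty$ and $\mathbb P(M\ge1/p)\ge2\omega(p)/\varepsilon$ for $p<p_0$. For $p\ge p_0$, (14) follows from the previous bound. For $p<p_0$, it follows from $G(p)\ge\frac12\mathbb P(M\ge1/p)$.

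Define
$$g(p)=\frac{f(p)-f(0)a(p)-f(1)a(1-p)}{G(p)}.$$
By (14), $|g-f|\le2\varepsilon$. So $g$ is bounded away from $0$ and $1$ when $\varepsilon$ is small. Write $g=g_1f+g_2$, where $g_1>0$ and $g_2$ are analytic on $(0,1)$.

We use [NP, Theorem 2]: an analytic function from a compact subinterval of $(0,1)$ into $(0,1)$ has a factory with exponential tails. On a compact interval, apply it to $g_1/C$ and $\frac12+g_2/C$, with $C$ large. Condition 1 and Theorem 1(b) give a good factory for $f$ there. Taking a product and a fair mixture gives a good factory for $y=\frac14+g/(2C)$.

Apply [NP] once more, to the affine map $y\mapsto g$. The number $T$ of calls to the $y$-factory has exponential tails, and the cost $N_i$ of call $i$ is independent of $\{T\ge i\}$. By Minkowski's inequality, or subadditivity when $s<1$, the total cost $\sum_iN_i1_{\{T\ge i\}}$ has a finite $s$-th moment. By step 1, $g$ has a good factory on $(0,1)$.

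Finally, toss $M$ times. If all tosses are tails, output an $f(0)$-coin. If all are heads, output an $f(1)$-coin. Otherwise run the factory for $g$ on fresh tosses. This is a good factory for $f$ on $[0,1]$. ∎

## 8. Complement: integer smoothness

The other open problem in [HNP] follows from a weighted version of the Bernstein inversion used in [Ta]. Constants in this section may depend on $f$.

**Proposition 13.** Let $\alpha\ge1$ be an integer. Suppose $f:[0,1]\to(0,1)$ is in $C^{\alpha-1}$ and $f^{(\alpha-1)}$ is in the Zygmund class. Then some factory has $\mathbb P_p(N>n)\lesssim\Delta_n(p)^\alpha$ on $[0,1]$.

*Proof.* Put $\delta_m=\Delta_{m^2}$, and let $\mathcal B_n$ be the Bernstein operator. We use the following known facts.

- There are polynomials $P_m$ of degree $\le m$ with $|f-P_m|\lesssim\delta_m^\alpha$. If $\deg Q\le m$ and $|Q|\le\delta_m^\alpha$, then $|Q''|\lesssim\delta_m^{\alpha-2}$ (Dzyadyk's inequality). See [DL, Chapter 8].
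- The ratio $\delta_m(y)/\delta_m(x)$ and its reciprocal are at most $2(1+|x-y|/\delta_m(x))$. The mean $\bar\xi_n$ of $n$ tosses satisfies $\mathbb E_x|\bar\xi_n-x|^b\lesssim\Delta_n(x)^b$. See [HNP, §§3–4].
- There are $\varphi_n\asymp\Delta_n^\alpha$ and $c>0$ such that $\mathcal B_n\varphi_n\lesssim\Delta_n^\alpha$ and $\mathcal B_n\varphi_n-(1+c)\mathcal B_{2n}\varphi_{2n}$ has nonnegative Bernstein coefficients of degree $2n$. See [HNP, §5, Step 5], whose proof is valid for every $\alpha>0$.

Let $n=Km^2$, so that $\Delta_n\le\delta_m/\sqrt K$. The operator $\mathcal B_n$ preserves the polynomials of degree $\le m$. Give them the norm $\sup|Q|/\delta_m^\alpha$. Taylor's formula and the first two facts give $\|\mathcal B_n-I\|\lesssim1/K$. Fix $K$ so large that $\|\mathcal B_n^{-1}\|\le2$.

The degree-$n$ Bernstein coefficients of $Q$ are $(\mathcal B_n^{-1}Q)(k/n)$. Hence those of $P_m-P_{m/2}$ are $O(\varphi_n(k/n))$. Let $m$ run through powers of $2$, and put
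$$g_n=P_m-C\mathcal B_n\varphi_n,\qquad h_n=P_m+C\mathcal B_n\varphi_n.$$
For large $C$, the third fact shows that $g_n-g_{n/4}$ and $h_{n/4}-h_n$ have nonnegative degree-$n$ coefficients. Both sequences converge uniformly to $f$.

For some $n_0$, the polynomials $g_{n_0}$ and $1-h_{n_0}$ are strictly positive, so their coefficients are positive in all large degrees. Thus the coefficients of $g_n$ and $h_n$ eventually lie in $[0,1]$. By the Nacu–Peres criterion [HNP, Result 3 and the discussion following it], such envelopes yield a factory with
$$\mathbb P_p(N>n)\le h_n(p)-g_n(p)+O(2^{-n})$$
along this geometric sequence of $n$. The bound for all $n$ follows by monotonicity. ∎
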